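\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\sH}{\mathsf H}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nin}{\smallskip\noindent}
\renewcommand{\tilde}{\widetilde}

\begin{document}
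\title{Standard subspaces determine conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA$ be a conformal net on the circle with vacuum vector $\Omega$. Every finite union $E$ of intervals with disjoint closures defines a standard subspace $\sH(E)=\overline{\cA(E)_h\Omega}$. The subspaces of single intervals form one orbit of the M\"obius group, and they remember only the character of $\cA$. We prove that the whole family remembers everything: two conformal nets are isomorphic if and only if their standard subspaces are simultaneously unitarily equivalent. It even suffices that their modular operators are. No rationality or strong additivity is assumed. The main step identifies the vectors localized in finitely many points with the products of pointlike fields at these points. The operator product expansion is then recovered by invariant theory and a rigidity theorem for unitary vertex algebras.
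\end{abstract}

\tableofcontents

\section{Introduction}

A closed real subspace $\sH$ of a complex Hilbert space $\cH$ is \emph{standard} when the sum $\sH+i\sH$ is direct and dense. It is then the fixed space of $J\Delta^{1/2}$ for a unique conjugation $J$ and a unique positive operator $\Delta$ with $J\Delta J=\Delta^{-1}$ (\cite{Lo08}). A von Neumann algebra $\cM$ with a cyclic separating vector $\Omega$ gives the standard subspace $\overline{\cM_h\Omega}$, and $\Delta$ and $J$ are then the operators of Tomita--Takesaki theory.

Replacing algebras by these subspaces has opened much of algebraic quantum field theory to representation theory (\cite{BGL02,MN24,Ne25}). Suppose that the modular objects of $\sH$ come from an antiunitary representation $U$ of a Lie group $G$, with discrete kernel, and that they define a $3$-grading of its Lie algebra. Building on \cite{Ne21}, Neeb proved in \cite{Ne19} that
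\[ S_\sH:=\{g\in G: U(g)\sH\subseteq\sH\}=\exp(C_+)\,G_\sH\exp(C_-), \]
where $G_\sH$ is the stabilizer and the cones $C_\pm$ come from the positive cone of $U$. This describes the ordered orbit $U(G)\sH$ completely. The orbit is studied because it mirrors the family of algebras $U(g)\cM U(g)^{-1}$, and so a basic question arises: \emph{how much of a quantum field theory survives the passage to standard subspaces?} The orbit itself depends only on $U$ and retains very little. We show that in chiral conformal field theory nothing is lost, provided that one also records the standard subspaces of the algebras generated by finitely many translates of $\cM$.

Let $G=\mathrm{PSL}_2(\R)$ act on $S^1=\R\cup\{\infty\}$, and let $\cA$ be a \emph{conformal net}, that is, a diffeomorphism covariant local net of von Neumann algebras on $S^1$ in its vacuum representation. As in \cite{HT25}, we require the eigenspaces of $L_0$ to be finite dimensional (by \cite[\S2.4]{HT26} this is automatic). A \emph{multi-interval} $E$ is a finite union of intervals $I_j$ with disjoint closures. We put
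\[ \cA(E):=\bigvee_j\cA(I_j),\qquad \sH(E):=\overline{\cA(E)_h\Omega}, \]
and write $\Delta_E$ for the modular operator of the standard subspace $\sH(E)$. Objects belonging to a second net $\tilde\cA$ carry a tilde.

\begin{thm}[Reconstruction Theorem]\label{thm:main}
For two conformal nets $\cA$ and $\tilde\cA$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] They are isomorphic: some unitary operator maps $\Omega$ to $\tilde\Omega$ and conjugates $\cA(I)$ onto $\tilde\cA(I)$ for every interval $I$.
\item[\rm(b)] There is a unitary $Z:\cH\to\tilde\cH$ with $Z\sH(E)=\tilde\sH(E)$ for all multi-intervals $E$.
\item[\rm(c)] There is a unitary $Z:\cH\to\tilde\cH$ with $Z\Delta_EZ^{-1}=\tilde\Delta_E$ for all multi-intervals $E$.
\end{itemize}
\end{thm}

The data in (b) and (c) contain no product, no positive cone and no local observable. The theorem fails if only single intervals are used (Example~\ref{ex:single}). Moreover, the given operator $Z$ need not be an isomorphism (Example~\ref{ex:sign}), so that an isomorphism has to be produced by other means. This takes three steps.

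In Section~\ref{sec:loc} we prove the Localization Theorem (Theorem~\ref{thm:loc}). It says that the distribution vectors which the closed subspaces $\sH(E)$ localize in $n$ given points are exactly the finite sums of vectors $a_1(x_1)\cdots a_n(x_n)\Omega$, where the $a_j$ are hermitian pointlike fields. In Section~\ref{sec:transport} we deduce that $Z$ induces unitary operators on all tensor powers of the space of fields. They intertwine the operator products up to terms of lower weight, and invariant theory replaces them by the tensor powers of a single operator. In Section~\ref{sec:rigid} we remove the terms of lower weight. It turns out that they can only come from free fields, and that they can then be absorbed by a second quantized phase.

Earlier reconstruction theorems of modular theory need more input. Wiesbrock \cite{Wi93} and Guido--Longo--Wiesbrock \cite{GLW98} build a net from algebras in modular position, so that the algebras are given. Connes \cite{Co74} recovers an algebra from its natural cone with an orientation. For the problem of determining a theory from modular data, see Borchers' survey \cite{Bo00}. Physicists expect similar statements for numerical invariants, such as the vacuum mutual information (\cite{ACGP24}) or the partition functions of all genera (\cite{GV09,CC26}). Those invariants are defined through the algebras or the fields, and we do not use them. We know of no earlier result that recovers a net from its standard subspaces.

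Several tools are borrowed. The fields of a conformal net are supplied by Henriques and Tener \cite{HT25}. The extraction of fields by scaling goes back to Fredenhagen and J\"or\ss\ \cite{FJ96}. Our blow-up argument is modelled on the counting of harmonic functions by tangent cones (\cite{CM97}). The compactness it needs is of Fredenhagen--Hertel type (see \cite{BP90}), and we derive it in Appendix~\ref{app:normal} from ideas of Buchholz \cite{Bu90} and Borchers \cite{Bo67}. Appendix~\ref{app:inv} is a tensor version of the trace criterion for unitary equivalence (\cite{Pr76}), and free fields are split off as in \cite{GS88}.

\subsection*{Notation}
\begin{itemize}
\item Inner products are linear in the second argument, and $\omega=\la\Omega,\cdot\,\Omega\ra$.
\item $I_r=(-r,r)$ and $\delta_r(x)=rx$. For a function $f$ on $\R$ we put $f_r=r^{-1}f(\cdot/r)$ and $\widehat f(p)=\int f(t)e^{itp}\,dt$.
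\item Translations are represented by $e^{itP}$ with $P\ge0$, and $\alpha_t(X)=e^{itP}Xe^{-itP}$.
\item In a graded space, $|a|$ is the weight of a homogeneous element. Subscripts such as $\le d$ refer to the weight, and on tensor products to the total weight. $L^{(j)}$ is the operator $L$ acting on the $j$-th factor.
\end{itemize}

\section{Nets, fields and distribution vectors}\label{sec:prelim}

This section collects the known facts that we use and introduces products of fields at sharp real points.

\subsection{M\"obius covariant nets}

A local M\"obius covariant net assigns von Neumann algebras $\cA(I)$ to the intervals of $S^1$. The assignment is isotone, algebras of disjoint intervals commute, and it is covariant under a positive energy representation $U$ of $G$. The $U$-fixed vectors form a line $\C\Omega$, and $\Omega$ is a cyclic unit vector.

By \cite{GF93}, the vector $\Omega$ is then cyclic and separating for each $\cA(I)$, hence for each $\cA(E)$. The modular group of $\cA(I)$ is $t\mapsto U(\Lambda_I(-2\pi t))$, where $\Lambda_I\subseteq G$ is the dilation group of $I$. The modular conjugation of $\cA(\R_+)$ acts on the net as the reflection $x\mapsto-x$.

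For $0<r\le1$, the dilation $\delta_r$ belongs to the semigroup $S_{\sH(I_1)}$. Its analytic continuation under the modular group is known (\cite[\S2]{BDL07}): for $\Delta=\Delta_{I_1}$,
\begin{equation}\label{eq:bdl}
\Delta^{1/4}U(\delta_r)\xi=r^{L_0}\Delta^{1/4}\xi\qquad\text{for }\xi\in\sH(I_1)+i\sH(I_1).
\end{equation}
Since $L_0\ge1$ on $\Omega^\perp$, this contains the cluster estimate of \cite{FJ96}:
\begin{equation}\label{eq:cluster}
|\omega(X'X)-\omega(X')\omega(X)|\le r\|X\|\|X'\|\qquad\text{for }X\in\cA(I_{rR}),\ X'\in\cA(I_R)'.
\end{equation}

Conformal nets have two further properties. We use diffeomorphism covariance only through them.
\begin{itemize}
\item[(S)] If $\overline I\subseteq I^+$, then $\cA(I)\subseteq\cN\subseteq\cA(I^+)$ for some type~I factor $\cN$ (\cite{MTW18}).
\item[(F)] The spaces $V_k=\ker(L_0-k)$ are finite dimensional. Their sum $V$ is a unitary M\"obius vertex algebra for the given inner product and the given action of $\fsl_2=\mathrm{span}\{L_0,L_{\pm1}\}$. The algebra $\cA(I)$ is generated by the closures of the fields of $V$, smeared with functions supported in $I$ (\cite[Thm.~A]{HT25}).
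\end{itemize}
Theorem~\ref{thm:main} will be proved for all local M\"obius covariant nets satisfying (S) and (F).

\subsection{Fields on the line}

For vertex algebras we refer to \cite{Ka98,CKLW18}. We write $Y(a,z)=\sum_ja_{(j)}z^{-j-1}$ for the vertex operators, $\theta$ for the PCT involution, and $V_\R=V^\theta$. The space of quasi-primary vectors of weight $k$ is $Q_k=V_k\cap\ker L_1$, so that $V=\bigoplus_{k,l}L_{-1}^lQ_k$. For $a\in Q_k$, the modes in $Y(a,z)=\sum_na_nz^{-n-k}$ satisfy
\begin{equation}\label{eq:modes}
[L_1,a_n]=(k-1-n)a_{n+1},\qquad (a_n)^\dagger=(-1)^k(\theta a)_{-n}.
\end{equation}
For $a=a_1\otimes\dots\otimes a_n$, let $\cC(a;z)$ be the rational function with the expansion $\la\Omega,Y(a_1,z_1)\cdots Y(a_n,z_n)\Omega\ra$.

The Cayley transform $\gamma(z)=\frac{1+iz}{1-iz}$ maps the upper half plane onto the disc. For distinct points $z_j$ of the upper half plane and $a_j\in Q_{k_j}$, we put
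\[ m(z)(a_1\otimes\dots\otimes a_n):=\prod_j\gamma'(z_j)^{k_j}\;Y(a_1,\gamma(z_1))\cdots Y(a_n,\gamma(z_n))\Omega, \]
understood by analytic continuation. The rule $m(z)L_{-1}^{(j)}=\partial_jm(z)$ extends $m(z)$ to $V^{\otimes n}$. The following are the usual properties of unitary vertex algebras, written in the coordinate of the line.
\begin{itemize}
\item[(F1)] $m(z)a$ is a holomorphic $\cH$-valued function, invariant under simultaneous permutations of points and factors, and $\la m(w)b,m(z)a\ra=\cC(\theta b\otimes a;\overline w,z)$.
\item[(F2)] $e^{-rP}m(z)=m(z+ir)$ for $r>0$, where all points are shifted, and $U(\delta_r)m(z)=m(rz)r^{L_0}$. The element of $\fsl_2$ given by a vector field $p(z)\partial_z$ sends $m(z)a$ to
\[ m(z)\sum_j\big(p(z_j)L_{-1}+p'(z_j)L_0+\tfrac12p''(z_j)L_1\big)^{(j)}a. \]
\item[(F3)] For $\Phi\in V$, the function $\la\Phi,m(z)a\ra$ is rational. Put $Y(s)(a\otimes b):=Y(a,s)b$. Then the Laurent series at $s=0$ of $\la\Phi,m(z_1+s,z_1,z_2,\dots,z_n)a\ra$ is $\la\Phi,m(z_1,\dots,z_n)(Y(s)\otimes1)a\ra$.
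\item[(F4)] The boundary values of $m$ are the vectors $a_1(f_1)\cdots a_n(f_n)\Omega$, where the $a(f)$ are the smeared fields. These are Wightman fields on an invariant domain in which $V$ is a core, and $a(f)$ is symmetric for $a\in V_\R$ and real $f$ (\cite{RTT22,CRTT24}).
\end{itemize}
The map $m(i):V\to V$ is triangular and bijective. It preserves the $\fsl_2$-isotypic components and equals $(i/2)^k$ on $Q_k$. Therefore
\[ (b|a):=\la m(i)b,m(i)a\ra \]
is a second inner product on $V$, for which the isotypic components are orthogonal. We give $V^{\otimes n}$ its tensor power.

\begin{lem}\label{lem:gram}
For distinct real $x_1,\dots,x_n$ and homogeneous $a,b\in V^{\otimes n}$, we have, locally uniformly in $x$,
\[ r^{|a|+|b|}\la m(x+ir)b,m(x+ir)a\ra=(b|a)+O(r^2)\qquad\text{for }r\to0. \]
\end{lem}

\begin{proof}
Let $a$ and $b$ be products of homogeneous factors. In $\cC(\theta b\otimes a;x-ir,x+ir)$ we expand the $j$-th pair of fields around $x_j$. For small $r$ this replaces the pair by
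\[ e^{irL_{-1}}Y(\theta b_j,-2ir)a_j=\sum_{k\ge0}r^{k-|a_j|-|b_j|}e_{j,k},\qquad e_{j,k}\in V_k,\quad e_{j,0}=(b_j|a_j)\Omega. \]
The terms of relative order $r$ are one-point functions of elements of $V_1$, and these vanish.
\end{proof}

\subsection{Localized distribution vectors}

Let $\cH^{-\infty}=\bigcup_N(1+P)^N\cH$ be the space of distribution vectors of the translation group. For $\Psi\in\cH^{-\infty}$ and $f\in C_c^\infty(\R)$, the smeared vector $\Psi(f):=\widehat f(P)\Psi$ lies in $\cH$. The space $V=e^{-P/2}m(i/2)V$ separates the points of $\cH^{-\infty}$, because $m(i/2)V=U(\delta_{1/2})V$ is dense in $\cH$.

\begin{defn}
Let $x=(x_1,\dots,x_n)$ consist of distinct real numbers. We call $\Psi\in\cH^{-\infty}$ \emph{localized at $x$} if
\[ \Psi(f)\in\sH\Big(\bigcup_j(x_j+I_r)\Big)\qquad\text{for all real }f\in C_c^\infty(I_r), \]
whenever these intervals have disjoint closures. We say that $\Psi$ has \emph{order at most} $d$ if $\|e^{-rP}\Psi\|=O(r^{-d})$ for $r\to0$.
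\end{defn}

If $\Psi$ has order at most $d$, then its spectral measure gives mass $O(\lambda^{2d})$ to $[0,\lambda]$, so that $\|\Psi(f_r)\|=O(r^{-d})$ as well.

\begin{lem}\label{lem:sharp}
There is an injective linear map $m(x):V^{\otimes n}\to\cH^{-\infty}$ with $e^{-rP}m(x)=m(x+ir)$. For $a\in(V_\R^{\otimes n})_{\le d}$, the vector $m(x)a$ is localized at $x$ and has order at most $d$.
\end{lem}

\begin{proof}
For $a\in(V^{\otimes n})_{\le d}$ and $N>d$, put
\[ m(x)a:=(1+P)^N\frac1{(N-1)!}\int_0^\infty r^{N-1}e^{-r}m(x+ir)a\,dr. \]
By Lemma~\ref{lem:gram} the integral converges and depends continuously on $x$. The same lemma gives the order and, applied to the top component of $a$, the injectivity.

Let $a_j\in V_\R$, and let the real functions $u_j$ be supported in the distinct components of a multi-interval $E$. The operators $a_j(u_j)$ are symmetric, they commute with each other, and their closures are affiliated with $\cA(E)$. Hence $\xi=a_1(u_1)\cdots a_n(u_n)\Omega$ has a real inner product with $\cA(E)'_h\Omega$, which means that $\xi\in\sH(E)$. If $u$ runs through an approximate identity, then continuity in $x$ gives
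\[ (m(x)a)(f)=\lim_u\int f(t)\,a_1\big(u(\cdot-x_1-t)\big)\cdots a_n\big(u(\cdot-x_n-t)\big)\Omega\,dt. \]
This proves localization.
\end{proof}

We shall also use the tensor power net $\cA^{\otimes n}$ on $\cH^{\otimes n}$, whose standard subspaces we denote by $\sH^{(n)}(I)$. Define its distribution vectors $\mu(a)$, $a\in V^{\otimes n}$, by $e^{-rP}\mu(a)=m(ir)^{\otimes n}a$. Then
\begin{equation}\label{eq:mu}
\la e^{-rP}\mu(b),e^{-rP}\mu(a)\ra=r^{-|a|-|b|}(b|a)
\end{equation}
for homogeneous $a,b$. The preceding proof shows that $\mu(a)$ is localized at $0$ for $a\in V_\R^{\otimes n}$.

\section{Vectors localized in finitely many points}\label{sec:loc}

Our goal here is the converse of Lemma~\ref{lem:sharp}. For one point it follows from \eqref{eq:bdl} (Subsection~\ref{ss:one}). For several points the modular group is not known. Instead we magnify until the points are infinitely far apart, which leads to the one-point problem for $\cA^{\otimes n}$ (Subsections~\ref{ss:far} and~\ref{ss:many}).

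\subsection{One point}\label{ss:one}

\begin{lem}\label{lem:one}
For the net $\cA^{\otimes n}$, the vectors localized at $0$ of order at most $d\in\mathbb N_0$ form the space $\mu\big((V_\R^{\otimes n})_{\le d}\big)$.
\end{lem}

\begin{proof}
All objects in this proof belong to $\cA^{\otimes n}$. Let $\cQ$ be a finite dimensional real space of such vectors. It suffices to exclude that $\dim_\R\cQ>\dim_\C(V^{\otimes n})_{\le d}$, so assume this inequality.

Fix a norm on $\cQ$ and a real $f\in C^\infty_c(I_1)$ of integral $1$, and let $(\Delta,J)$ be the modular objects of $I_1$. For $r\le1$ and $\Psi\in\cQ$, the vector $\Delta^{1/4}\Psi(f_r)$ is fixed by $J$, and $J$ commutes with $L_0$. By counting dimensions we find unit vectors $\Psi_r\in\cQ$ for which $\Delta^{1/4}\Psi_r(f_r)$ has no component of weight at most $d$.

We have $\Psi_r(f_r)\in U(\delta_r)\sH^{(n)}(I_1)$, and $\Delta^{1/4}$ is contractive on $\sH^{(n)}(I_1)$. So \eqref{eq:bdl} yields
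\[ \|\Delta^{1/4}\Psi_r(f_r)\|\le r^{d+1}\|\Psi_r(f_r)\|=O(r). \]
Let $\Psi\ne0$ be a limit point of the $\Psi_r$ for $r\to0$. Take $\xi\in\sH^{(n)}((2,3))$ and a real $g\in C_c^\infty(I_1)$. Then $\Phi=\widehat g(P)\xi$ is smooth for $P$. It lies in $\sH^{(n)}((1,4))$, hence in the domain of $\Delta^{-1/4}$. Along a subsequence,
\[ \la\Phi,\Psi\ra=\lim\la\Delta^{-1/4}\Phi,\Delta^{1/4}\Psi_r(f_r)\ra=0. \]
The vectors $\xi$ are total and $g$ is arbitrary, so $\Psi=0$, a contradiction.
\end{proof}

\subsection{Intervals that move apart}\label{ss:far}

Fix a free ultrafilter $\cU$ on $\mathbb N$, and write $[\xi_k]$ for the class of a bounded sequence in the ultrapower $\cH^\cU$. Let $\cK\subseteq\cH^\cU$ be the closure of the space of classes with $\sup_k\|P\xi_k\|<\infty$. Translations act strongly continuously on $\cK$ with a positive generator, again called $P$. On $\cK$ we have $\varphi(P)[\xi_k]=[\varphi(P)\xi_k]$ for bounded continuous $\varphi$.

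Let $t^k\in\R^n$ satisfy $|t^k_i-t^k_j|\to\infty$ for $i\ne j$. By \eqref{eq:cluster}, the formula
\[ \iota(X_1\Omega\otimes\dots\otimes X_n\Omega):=\big[\alpha_{t_1^k}(X_1)\cdots\alpha_{t_n^k}(X_n)\Omega\big], \]
for operators $X_j$ localized in bounded intervals, defines an isometry $\iota:\cH^{\otimes n}\to\cH^\cU$. It intertwines the translations. Its range lies in $\cK$, because it suffices to use operators for which $[P,X_j]$ is bounded.

\begin{prop}\label{prop:far}
Let $I$ be a bounded interval and $E_k=\bigcup_j(t_j^k+I)$. If $\xi_k\in\sH(E_k)$ and $\|(1+P)\xi_k\|\le1$, then $[\xi_k]\in\iota(\sH^{(n)}(I))$.
\end{prop}

\begin{proof}
\textbf{Step 1: Compactness.} Choose $\cN$ as in (S) with $I^+$ bounded. For large $k$ the type~I factors $\alpha_{t_j^k}(\cN)$ commute. They define a faithful normal representation $\pi_k$ of $\cN^{\otimes n}$, which maps $\cM:=\cA(I)^{\otimes n}$ onto $\cA(E_k)$.

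Let $p_l\downarrow0$ be projections in $\cN$ whose complements have finite rank in $\cN$, and put $q_l=(1-p_l)^{\otimes n}$. By Proposition~\ref{prop:normal},
\[ \|(1-\pi_k(q_l))(1+P)^{-1}\|\le n\|p_l(1+P)^{-1}\|\to0\qquad\text{for }l\to\infty, \]
uniformly in $k$. The algebras $q_l\cN^{\otimes n}q_l$ are finite dimensional. Therefore the functionals
\[ \la\Phi,\pi_k(\cdot)\Phi'\ra,\qquad k\text{ large},\quad\|(1+P)\Phi\|\le1,\quad\|(1+P)\Phi'\|\le1, \]
form a relatively norm compact subset $\Sigma$ of the predual $\cM_*$. By \eqref{eq:cluster} it follows that $\omega\circ\pi_k\to\omega^{\otimes n}$ in norm.

\nin\textbf{Step 2: Bounded operators.} For $X\in\cM$, the vectors $[\pi_k(X)\Omega]$ and $\iota(X\Omega^{\otimes n})$ both have the norm $\|X\Omega^{\otimes n}\|$. They agree for $X$ in the algebraic tensor product, hence for all $X$.

Now let $(X_k)$ be a bounded sequence in $\cM$ with weak limit $X$ along $\cU$. The convergence is uniform on $\Sigma$, so that $[\pi_k(X_k-X)\Omega]\perp\cK$. Thus the orthogonal projection of $[\pi_k(X_k)\Omega]$ to $\cK$ is $\iota(X\Omega^{\otimes n})$.

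\nin\textbf{Step 3: Truncation.} The closure $T_k$ of the map $X'\Omega\mapsto X'\xi_k$, $X'\in\cA(E_k)'$, is symmetric and affiliated with $\cA(E_k)$. For $\lambda>0$, let $e_k$ and $e_k'$ be the spectral projections of $|T_k|$ and $|T_k^*|$ for $(\lambda,\infty)$. Then $\|e_k\Omega\|,\|e'_k\Omega\|\le1/\lambda$. The real part of the bounded operator $T_k(1-e_k)$ has the form $\pi_k(X_k)$ with $X_k\in\cM_h$ and $\|X_k\|\le\lambda$. It satisfies
\[ \xi_k-\pi_k(X_k)\Omega=\tfrac12(e_k+e_k')\xi_k. \]

Along $\cU$, let $\psi\in\cM_*$ be the norm limit of $\la\xi_k,\pi_k(\cdot)\xi_k\ra$, and let $e^\lambda$ be the weak limit of $\pi_k^{-1}(e_k)$. By Step~1,
\[ \lim_\cU\|e_k\xi_k\|^2=\psi(e^\lambda)\qquad\text{and}\qquad\omega^{\otimes n}(e^\lambda)\le\lambda^{-2}. \]
Since $0\le e^\lambda\le1$ and $\omega^{\otimes n}$ is faithful, $\psi(e^\lambda)\to0$ for $\lambda\to\infty$. The same applies to $e_k'$. Hence $[\pi_k(X_k)\Omega]$ tends to $[\xi_k]\in\cK$ for $\lambda\to\infty$. Projecting to $\cK$ and using Step~2, we see that $[\xi_k]$ lies in the closure of $\iota(\cM_h\Omega^{\otimes n})$.
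\end{proof}

\subsection{The Localization Theorem}\label{ss:many}

\begin{thm}[Localization Theorem]\label{thm:loc}
Let $x_1,\dots,x_n$ be distinct real numbers and $d\in\mathbb N_0$. The vectors localized at $x$ of order at most $d$ form the space $m(x)(V_\R^{\otimes n})_{\le d}$.
\end{thm}

\begin{proof}
Suppose that there is a further such vector. Together with $m(x)(V_\R^{\otimes n})_{\le d}$ it spans a real space $\cQ$ of dimension $q=\dim(V^{\otimes n})_{\le d}+1$. Put
\[ \sigma:=d+\sum_{k\le d}k\dim(V^{\otimes n})_k. \]
On $\cQ$ we consider the positive definite forms $\beta_r(\Psi,\Psi')=\operatorname{Re}\la e^{-rP}\Psi,e^{-rP}\Psi'\ra$. They increase as $r$ decreases. In a fixed basis, Hadamard's inequality gives $\det\beta_r=O(r^{-2\sigma})$.

\nin\textbf{Step 1: Choice of scales.} The continuous function $r^{2\sigma+1}\det\beta_r$ tends to $0$ for $r\to0$. It therefore attains its maximum on $(0,1/k]$ at some point $r_k$. Take a $\beta_{r_k}$-orthonormal basis of $\cQ$ and apply $U(\delta_{1/r_k})$. We obtain vectors $\Psi_{k,1},\dots,\Psi_{k,q}$ localized at $t^k:=x/r_k$.

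Let $g_k(s)$ be the real Gram matrix of the vectors $e^{-sP}\Psi_{k,i}$. This is the matrix of $\beta_{sr_k}$ in the chosen basis. For $0<s\le1$ we thus have
\begin{equation}\label{eq:gk}
g_k(1)=1,\qquad g_k(s)\ge1,\qquad\det g_k(s)\le s^{-2\sigma-1},\qquad\text{hence}\quad g_k(s)\le s^{-2\sigma-1}.
\end{equation}

\nin\textbf{Step 2: The limit.} By \eqref{eq:gk}, the vectors $(1+P)^{-\sigma-1}\Psi_{k,i}$ are bounded in $k$. So $\eta_i:=[(1+P)^{-\sigma-2}\Psi_{k,i}]$ lies in $\cK$. For real $f\in C_c^\infty(I_\rho)$, Proposition~\ref{prop:far} shows that
\[ \widehat f(P)(1+P)^{\sigma+2}\eta_i=[\Psi_{k,i}(f)]\in\iota(\sH^{(n)}(I_\rho)). \]
The range of $\iota$ reduces $P$ and $f$ is arbitrary, so $\eta_i$ lies in this range. The vectors $\Psi_i:=(1+P)^{\sigma+2}\iota^{-1}\eta_i$ are therefore localized at $0$ for $\cA^{\otimes n}$. The real Gram matrix of the $e^{-sP}\Psi_i$ is $g(s)=\lim_\cU g_k(s)$, and it also satisfies \eqref{eq:gk}. In particular, the $\Psi_i$ are linearly independent and of finite order.

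\nin\textbf{Step 3: Counting.} By Lemma~\ref{lem:one}, the $\Psi_i$ span the image under $\mu$ of a $q$-dimensional subspace of $V_\R^{\otimes n}$. Choose a basis of this subspace whose top components are linearly independent, and let $k_1,\dots,k_q$ be their weights. By \eqref{eq:mu},
\[ \det g(s)\sim c\,s^{-2(k_1+\dots+k_q)}\qquad\text{for }s\to0,\quad\text{with }c>0. \]
Each weight $k$ occurs at most $\dim(V^{\otimes n})_k$ times among the $k_i$. By the definition of $q$, this forces $k_1+\dots+k_q\ge(\sigma-d)+(d+1)=\sigma+1$. We obtain a contradiction to $\det g(s)\le s^{-2\sigma-1}$.
\end{proof}

\section{Transport of the operator product}\label{sec:transport}

Throughout this section, $Z$ is a unitary operator as in Theorem~\ref{thm:main}(b). It intertwines the modular groups of all intervals, hence the representations of $G$. So it maps $V$ onto $\tilde V$, extends to distribution vectors, and preserves localization and order. By the Localization Theorem, applied to both nets, there are linear bijections $\cF_n(x):V^{\otimes n}\to\tilde V^{\otimes n}$, preserving the filtration by total weight, such that
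\begin{equation}\label{eq:F}
Z\,m(x)=\tilde m(x)\,\cF_n(x).
\end{equation}
We write $\cF_n=\sum_{l\ge0}\cF_{n,l}$, where $\cF_{n,l}$ lowers the total weight by $l$.

\subsection{The leading term}

\begin{prop}\label{prop:lead}
The matrix coefficients of $\cF_n$ are rational functions. The leading term $F_n:=\cF_{n,0}$ does not depend on $x$. It is unitary, commutes with permutations, and intertwines the action of $\fsl_2$ on each factor.
\end{prop}

\begin{proof}
Pair \eqref{eq:F} with vectors of $\tilde V$. By (F3) this gives a system of linear equations with rational coefficients for $\cF_n(x)a$. Its solution is unique for each tuple $x$ of distinct reals. By Cramer's rule, $\cF_n$ is rational and regular at all these tuples.

We now use that $Z$ is isometric. Comparing the terms of order $1$ and $r$ in Lemma~\ref{lem:gram} for the two sides of \eqref{eq:F}, we find
\[ (\cF_{n,0}b|\cF_{n,0}a)=(b|a),\qquad(\cF_{n,1}b|\cF_{n,0}a)+(\cF_{n,0}b|\cF_{n,1}a)=0. \]
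So $\cF_{n,0}^{-1}\cF_{n,1}$ is both skew-adjoint and nilpotent on each finite dimensional space $(V^{\otimes n})_{\le d}$. Hence $\cF_{n,1}=0$.

Differentiation of \eqref{eq:F} gives
\[ \cF_nL_{-1}^{(j)}-L_{-1}^{(j)}\cF_n=\partial_j\cF_n. \]
The part of this identity that raises the weight says that $\cF_{n,0}$ intertwines $L_{-1}^{(j)}$. The part that preserves the weight says that $\partial_j\cF_{n,0}=0$. Being rational, $F_n$ is constant, and the symmetry of $m$ implies that it commutes with permutations.

By (F2), $\cF_n(x)$ intertwines the operators $\sum_j(x_j^2L_{-1}+2x_jL_0+L_1)^{(j)}$. Taking the part that preserves the weight and varying $x$, we see that $F_n$ intertwines each $L_0^{(j)}$.

Finally, $Q_{k_1}\otimes\dots\otimes Q_{k_n}$ is the $(\cdot|\cdot)$-orthogonal complement in $V_{k_1}\otimes\dots\otimes V_{k_n}$ of the ranges of the $L_{-1}^{(j)}$. So $F_n$ maps it onto its counterpart in $\tilde V^{\otimes n}$. On these two spaces, $(\cdot|\cdot)$ is the same multiple of the Hilbert space inner product. As $F_n$ intertwines the $L_{-1}^{(j)}$, it is a unitary equivalence of $\fsl_2^{\oplus n}$-modules.
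\end{proof}

From now on we encode the vertex algebra structure in the linear map
\[ Y:=Y(1):V\otimes V\to\widehat V:=\prod_kV_k. \]
It determines $Y(s)$ by homogeneity.

\begin{prop}\label{prop:ope}
For every $n\ge1$ we have
\begin{equation}\label{eq:ope}
F_n(Y\otimes1)=(\tilde Y\otimes1)(F_{n+1}+N_n),
\end{equation}
where $N_n$ strictly lowers the total weight of the first two factors and preserves the weights of the others.
\end{prop}

\begin{proof}
Fix $x=(x_1,\dots,x_n)$ and put $x(s)=(x_1+s,x_1,x_2,\dots,x_n)$. Pair \eqref{eq:F} at the point $x(s)$ with vectors of $\tilde V$, and expand at $s=0$. Using (F3), \eqref{eq:F} at $x$, and the injectivity of $\tilde m(x)$, we obtain the identity of formal Laurent series
\[ \cF_n(x)(Y(s)\otimes1)=(\tilde Y(s)\otimes1)\,\cF_{n+1}(x(s)). \]
Give $s$ the weight $-1$, so that $Y(s)$ and $\tilde Y(s)$ have degree $0$. The part of degree $0$ of $\cF_n(x)$ is $F_n$. That of $\cF_{n+1}(x(s))$ is $F_{n+1}+\sum_{l\ge1}s^{-l}G_l$, where $G_l$ lowers the total weight by $l$. Take the part of degree $0$ of the identity and put $s=1$. Keeping only the part that preserves the weights of the last $n-1$ factors gives \eqref{eq:ope}.
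\end{proof}

\subsection{Passing to a single operator}

The operator $F_n$ need not be the $n$-th tensor power of $F_1$. However, \eqref{eq:ope} gives enough numerical invariants to find another operator whose tensor powers do the same job.

\begin{prop}\label{prop:straight}
There is a unitary equivalence of $\fsl_2$-modules $W:V\to\tilde V$ with $W\Omega=\tilde\Omega$ and
\[ WY=\tilde Y(W\otimes W+N), \]
where $N$ strictly lowers the total weight.
\end{prop}

\begin{proof}
Let $\Pi_M$ be the projection onto weights at most $M$, and put
\[ R_{d,M}:=\Pi_MY\big((V\otimes V)_{<d}\big)\subseteq V_{\le M}. \]
Define $T_{d,M}$ on $(V\otimes V)_d$ as $\Pi_MY$, followed by the orthogonal projection onto the complement of $R_{d,M}$. Extend it by zero on the other weights.

The triangular map $F_{n+1}+N_n$ takes $(V\otimes V)_{<d}\otimes V^{\otimes(n-1)}$ onto its counterpart. So \eqref{eq:ope} shows that $F_n$ maps $R_{d,M}\otimes V^{\otimes(n-1)}$ onto $\tilde R_{d,M}\otimes\tilde V^{\otimes(n-1)}$. As $F_n$ is unitary, \eqref{eq:ope} now implies
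\[ F_n(T_{d,M}\otimes1)=(\tilde T_{d,M}\otimes1)F_{n+1}. \]
Apply Lemma~\ref{lem:inv} to the $T_{d,M}$ together with the operators $\Pi_ML_{\pm1}\Pi_M$. It yields a unitary equivalence of $\fsl_2$-modules $W$ with $WT_{d,M}=\tilde T_{d,M}(W\otimes W)$.

Since $R_{d+1,M}=R_{d,M}\oplus\operatorname{im}T_{d,M}$, induction on $d$ gives $WR_{d,M}=\tilde R_{d,M}$. For $a\in(V\otimes V)_d$ and every $M$, the equation
\[ \Pi_M\big(WYa-\tilde Y(W\otimes W)a\big)=\Pi_M\tilde Yv \]
therefore has a solution $v\in(\tilde V\otimes\tilde V)_{<d}$. The solution sets decrease with $M$. They are nonempty affine subspaces of a finite dimensional space, so they have a common point. Doing this for a basis defines $N$. Finally, $W\Omega=c\,\tilde\Omega$ with $|c|=1$, and the case $d=0$ gives $c=c^2$.
\end{proof}

\section{Rigidity of the operator product}\label{sec:rigid}

This section is purely algebraic. After identifying $\tilde V$ with $V$ by means of $W$, we have to compare two products on the same space. We first show that terms of lower weight can be detected by modes.

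\begin{lem}\label{lem:detect}
Let $V$ be a unitary M\"obius vertex algebra with $V_0=\C\Omega$. For $p>0$, $c\in V_p$ and $M\in\mathbb N$, put
\[ X:=\operatorname{Res}_z\,z^M(z-1)^{2p-1}Y(c,z),\qquad X^\flat:=\sum_{i=0}^M\binom Mi c_{(2p-1+i)}. \]
\begin{itemize}
\item[\rm(i)] For $v\in V\otimes V$ and all large $M$, we have $XYv=Y(X^\flat\otimes1)v$. The operator $X^\flat$ lowers weights by at least $p$.
\item[\rm(ii)] If $v\in V_{\le p}\otimes V$ does not lie in $V_{<p}\otimes V$, then there is a $c\in V_p$ with $XYv\ne0$ for all large $M$.
\item[\rm(iii)] $Y$ is injective on $V\otimes V$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For a polynomial $\varphi$, the commutator formula of vertex algebras reads
\[ \big[\operatorname{Res}_z\varphi(z)Y(c,z),Y(a,1)\big]=\sum_{i\ge0}\frac{\varphi^{(i)}(1)}{i!}Y(c_{(i)}a,1). \]
Hence $[X,Y(a,1)]=Y(X^\flat a,1)$. For large $M$, the operator $X$ kills the second factors occurring in $v$. The mode $c_{(j)}$ lowers weights by $j-p+1$.

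\nin(ii) The operator $X^\flat$ vanishes on $V_{<p}$. On $V_p$ it is the map $c'\mapsto c_{(2p-1)}c'\in\C\Omega$. This pairing of $c$ and $c'$ is nondegenerate, since by (F1) it is a nonzero multiple of $(\theta c|c')$. For a suitable $c$ we therefore have $(X^\flat\otimes1)v=\Omega\otimes v'$ with $v'\ne0$, and then $XYv=v'$.

\nin(iii) follows from (ii) and $Y(\Omega\otimes b)=b$.
\end{proof}

\begin{thm}[Rigidity Theorem]\label{thm:rigid}
Let $(Y,\theta)$ and $(\tilde Y,\tilde\theta)$ be two unitary M\"obius vertex algebra structures on a space $V$ with finite dimensional weight spaces and $V_0=\C\Omega$. Assume that they have the same vacuum, inner product and $\fsl_2$-action, and that
\begin{equation}\label{eq:lower}
Y=\tilde Y(1+N),\qquad\text{where $N$ strictly lowers the total weight.}
\end{equation}
Then there is a unitary isomorphism between the two M\"obius vertex algebras.
\end{thm}

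\begin{proof}
\textbf{Step 1: $N$ lowers both weights.} M\"obius covariance gives $[L_0-L_1,Y(a,1)]=-Y((L_0+L_1)a,1)$. This means that $(L_0-L_1)Y=-YD$, where
\[ D=(L_0+L_1)\otimes1-1\otimes(L_0-L_1)=A(L_0\otimes1-1\otimes L_0)A^{-1},\qquad A=e^{L_1}\otimes e^{-L_1}. \]
The same holds for $\tilde Y$, which is injective, so $N$ commutes with $D$. Thus $A^{-1}NA$ preserves the difference of the two weights and strictly lowers their sum. Since $A^{\pm1}$ raises neither weight,
\begin{equation}\label{eq:both}
N(V_p\otimes V_q)\subseteq V_{<p}\otimes V_{<q}.
\end{equation}

\nin\textbf{Step 2: The first weight at which the products can differ.} Let $k\ge1$ and assume that
\begin{equation}\label{eq:ind}
Y(c,z)=\tilde Y(c,z)\qquad\text{for all }c\in V_{<k}.
\end{equation}
For $k=1$ this is trivial. Take $a\in Q_k$ and $b\in V_q$, and put $v=N(a\otimes b)$, so that $\tilde Yv=(Y-\tilde Y)(a\otimes b)$. By \eqref{eq:both}, $v\in V_{<k}\otimes V_{<q}$.

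For $c\in V_p$ with $0<p<k$, the operators $X$ and $X^\flat$ of Lemma~\ref{lem:detect} are the same for both structures. Since $X^\flat a\in V_{<k}$, we get for large $M$
\[ X\tilde Yv=(Y-\tilde Y)(X^\flat a\otimes b)=0. \]
Lemma~\ref{lem:detect}(ii) now shows that $v\in\Omega\otimes V_{<q}$. Hence $Y(a,1)b-\tilde Y(a,1)b\in V_{<q}$.

Write $a_n$ and $\tilde a_n$ for the modes of $a$ in the two structures. We have just shown that $a_n=\tilde a_n$ for $n\le0$. The first relation in \eqref{eq:modes} extends this to all $n<k$, and the second allows us to take adjoints. With the unitary operator $u:=\tilde\theta\theta$ on $Q_k$, the result is
\begin{equation}\label{eq:two}
a_n=\tilde a_n\quad\text{for }n<k,\qquad a_n=\widetilde{(ua)}_n\quad\text{for }n>-k.
\end{equation}
If $u=1$, then the two structures agree on $Q_k$. They also agree on $L_{-1}V_{k-1}$, so that \eqref{eq:ind} holds for $k+1$.

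\nin\textbf{Step 3: If $u\neq1$, there are free fields.} In this step and the next, all modes refer to $\tilde Y$, and we omit their tildes. We have $\tilde\theta u\tilde\theta=u^{-1}$. Since $\tilde\theta$ is antilinear, it preserves each eigenspace of $u$, hence also $R:=(1-u)Q_k$. By \eqref{eq:two},
\[ \varphi_n=0\qquad\text{for }\varphi\in R,\ |n|<k. \]
For $\varphi\in R$, $\psi\in Q_k$ and $j\ge0$, the product $\varphi_{(j)}\psi=\varphi_{j-k+1}\psi$ therefore vanishes unless $j=2k-1$. In that case it equals $(-1)^k\la\tilde\theta\varphi,\psi\ra\Omega$. The commutator formula gives
\[ [\varphi_m,\psi_n]=(-1)^k\binom{m+k-1}{2k-1}\delta_{m+n,0}\,\la\tilde\theta\varphi,\psi\ra. \]
So the modes of $R$ form a nondegenerate Heisenberg algebra. As usual (\cite{GS88,Ka98}), it follows that $(V,\tilde Y)$ is a tensor product $S\otimes V^0$ of unitary M\"obius vertex algebras. Here $S$ is the polynomial algebra in the creation operators $\varphi_{-n}$, and $V^0$ is the common kernel of the $\varphi_n$, where $\varphi\in R$ and $n\ge k$. The space $V^0$ contains $V_{<k}$ and $Q_k\ominus R$.

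\nin\textbf{Step 4: Removing $u$.} Let $w$ be a square root of $u$ that is a function of $u$ and equals $1$ on $Q_k\ominus R$. Then $\tilde\theta w=w^{-1}\tilde\theta$. Let $\Gamma$ act on $S$ as the second quantization of $w|_R$, and trivially on $V^0$. It is unitary and commutes with $\fsl_2$. Its restriction to $Q_k$ is $w$, and it fixes $V_{<k}$ pointwise.

By Wick's theorem, $\tilde Y=Y^0e^\kappa$. Here $Y^0$ is the tensor product of the vertex algebra product of $V^0$ with the product $a\otimes b\mapsto(e^{L_{-1}}a)\,b$ of the polynomial algebra $S$. The operator $\kappa$ is the sum of all single contractions between the two factors $S$, and it strictly lowers the total weight. Clearly $\Gamma Y^0=Y^0(\Gamma\otimes\Gamma)$. The isomorphic structure
\[ Y^\Gamma:=\Gamma^{-1}\tilde Y(\Gamma\otimes\Gamma)=\tilde Y\,e^{-\kappa}\,(\Gamma\otimes\Gamma)^{-1}e^\kappa(\Gamma\otimes\Gamma) \]
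therefore again satisfies \eqref{eq:lower}. It also satisfies \eqref{eq:ind}, because $\Gamma$ commutes with the fields of $V^0$. Its PCT involution restricts on $Q_k$ to
\[ w^{-1}\tilde\theta w=u^{-1}\tilde\theta=\theta. \]
Steps 1 and 2, applied to $Y^\Gamma$ in place of $\tilde Y$, show that $Y^\Gamma$ satisfies \eqref{eq:ind} for $k+1$.

\nin\textbf{Step 5: Conclusion.} Induction on $k$ produces unitaries $\Gamma_k$ that fix $V_{<k}$ pointwise. Their product $\Gamma_\infty=\Gamma_1\Gamma_2\cdots$ is finite on each weight space. It is unitary, commutes with $\fsl_2$, and satisfies $\Gamma_\infty Y=\tilde Y(\Gamma_\infty\otimes\Gamma_\infty)$.
\end{proof}

\section{The Reconstruction Theorem}\label{sec:main}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (a) $\Rightarrow$ (c) is clear.

\nin(c) $\Rightarrow$ (b): We may assume that $\cH=\tilde\cH$ and $\Delta_E=\tilde\Delta_E$ for all $E$. Then $U=\tilde U$. Let $J$ and $\tilde J$ be the modular conjugations of $\R_+$ in the two nets. Both conjugate $\Delta_E$ to $\Delta_{-E}$. Hence $u:=\tilde JJ$ commutes with all $\Delta_E$, and therefore with $U(G)$.

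Let $w$ be a Borel square root of $u$. The relation $JuJ=u^{-1}$ implies that $J$ commutes with the spectral projections of $u$. So $JwJ=w^{-1}$, and $wJw^{-1}=uJ=\tilde J$. Thus $w\sH(\R_+)=\tilde\sH(\R_+)$, and by covariance $w\sH(I)=\tilde\sH(I)$ for every interval $I$.

Now let $I$ be a component of $E$. The closed real span of the spaces $\Delta_E^{it}\sH(I)$, $t\in\R$, is a standard subspace of $\sH(E)$ that is invariant under the modular group. It therefore equals $\sH(E)$ (\cite[Prop.~3.10]{Lo08}). The same holds for $\tilde\cA$, and we conclude that $w\sH(E)=\tilde\sH(E)$.

\nin(b) $\Rightarrow$ (a): Proposition~\ref{prop:straight} and Theorem~\ref{thm:rigid} provide a unitary isomorphism of M\"obius vertex algebras $V\to\tilde V$. Its extension to $\cH$ preserves the vacuum and intertwines the closures of the smeared fields. By (F) it is an isomorphism of nets.
\end{proof}

\begin{cor}
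Fix an interval $I$, however small. Two conformal nets are isomorphic as soon as {\rm(b)} or {\rm(c)} holds for the multi-intervals $E\subseteq I$.
\end{cor}

\begin{proof}
The dilation groups of the subintervals of $I$ generate $G$, so that $Z$ intertwines the representations of $G$. Every multi-interval has a $G$-translate inside $I$.
\end{proof}

\subsection{Examples}

\begin{ex}[Single intervals]\label{ex:single}
The representation $U$ is determined by the character $\sum_k\dim V_k\,q^k$. The first two paragraphs of the proof of (c) $\Rightarrow$ (b), restricted to intervals, show that nets with the same character have unitarily equivalent families $(\sH(I))_I$.

All Virasoro nets with central charge $c>1$ have the character $\prod_{k\ge2}(1-q^k)^{-1}$, and they are pairwise non-isomorphic. The nets of the lattices $E_8\oplus E_8$ and $D_{16}^+$ are another pair with equal characters. In these cases the orbit $U(G)\sH(\R_+)$ cannot tell the theories apart, whereas by Theorem~\ref{thm:main} the modular operators of multi-intervals can.
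\end{ex}

\begin{ex}[Equivalences that are not isomorphisms]\label{ex:sign}
Let $Z\xi=2\la\Omega,\xi\ra\Omega-\xi$. Each $\sH(E)$ contains $\Omega$ and has real inner products with $\Omega$, so $Z$ preserves all these subspaces. If $Z$ were an automorphism of the net, it would act on $\cA(I)$ by $X\mapsto2\omega(X)1-X$. For a nontrivial net this map is not positive.

Here $F_n$ is $1$ on $\Omega^{\otimes n}$ and $-1$ on its orthogonal complement, so that $F_2\ne F_1\otimes F_1$. The terms of lower weight in \eqref{eq:F} are twice the correlation functions. Thus both difficulties treated in Sections~\ref{sec:transport} and~\ref{sec:rigid} occur for every nontrivial net.
\end{ex}

\section{Perspectives}

\subsection{The number of intervals}

Lemma~\ref{lem:inv} uses tensor powers of all orders, and accordingly our proof uses multi-intervals with arbitrarily many components.

\begin{prob}
Is there an $n$ such that multi-intervals with at most $n$ components suffice in Theorem~\ref{thm:main}? Does $n=2$ suffice for the two lattice nets of Example~\ref{ex:single}?
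\end{prob}

\subsection{Other $3$-graded groups}

Our theorem concerns the circle, and we make no claim for higher dimensional spacetimes. Formula \eqref{eq:bdl} has analogues for the other semigroups of \cite{Ne19}. Appendix~\ref{app:normal}, however, uses that the direction of positive energy is also a direction of locality, and Sections~\ref{sec:transport} and~\ref{sec:rigid} use rational correlation functions.

\begin{prob}
Extend Theorem~\ref{thm:main} to $\mathrm{SO}_{2,d}(\R)$-covariant nets on Minkowski space, with finite unions of double cones in place of multi-intervals.
\end{prob}

\appendix

\section{States of bounded energy}\label{app:normal}

Here $\cA$ is any local M\"obius covariant net. We show that the states of bounded energy are uniformly normal on each bounded interval. For a Schwartz function $u$ we write $X(u)=\int u(t)\alpha_t(X)\,dt$. We fix a real even function $g$ with $\widehat g\in C_c^\infty(\R)$ and $\widehat g=1$ near $0$.

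\begin{lem}\label{lem:avg}
Let $I$ be a bounded interval, and let $\chi$ be the spectral projection of $P$ for $[0,\Lambda]$. There is a constant $C$ such that
\[ \|\chi\,(X(g_L)-\omega(X))\,\chi\|\le C\|X\|L^{-1/2}\qquad\text{for all }X\in\cA(I)_h,\ L>0. \]
\end{lem}

\begin{proof}
Write $g-g_2=u+\overline u$, where $u$ is a Schwartz function and $\widehat u$ is supported in $(-\infty,-\epsilon]$ for some $\epsilon>0$. Put $T=X(u_L)$, so that $X(g_L)-X(g_{2L})=T+T^*$. By locality and antisymmetry,
\[ [T,T^*]=\frac12\iint_{|s-t|\le|I|}\big(u_L(s)\overline{u_L(t)}-u_L(t)\overline{u_L(s)}\big)\,[\alpha_s(X),\alpha_t(X)]\,ds\,dt. \]
The scalar factor is at most $2|u_L(s)|\,|u_L(t)-u_L(s)|$ in modulus. The Cauchy--Schwarz inequality yields
\[ \|[T,T^*]\|\le2|I|^2\|u\|_2\|u'\|_2\,\|X\|^2L^{-2}. \]

We now argue as in \cite{Bu90}. Let $K_N$ be the projection onto $\ker T^N$. Then $TK_1=0$ and $TK_N=K_{N-1}TK_N$, so that
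\[ \|TK_N\|^2\le\|T^*K_{N-1}\|^2\le\|TK_{N-1}\|^2+\|[T,T^*]\|. \]
Hence $\|TK_N\|^2\le(N-1)\|[T,T^*]\|$. The operator $T$ lowers the energy by at least $\epsilon/L$, so $\chi\le K_N$ for some $N\le1+\Lambda L/\epsilon$. This gives $\|T\chi\|\le C'\|X\|L^{-1/2}$.

Sum these estimates over the scales $2^jL$, $j\ge0$. The lemma follows, because $X(g_{2^jL})\to\omega(X)1$ weakly by \eqref{eq:cluster} and locality.
\end{proof}

\begin{prop}\label{prop:normal}
If $I$ is bounded and $p_k\in\cA(I)$ are projections with $p_k\Omega\to0$, then $\|p_k(1+P)^{-1}\|\to0$.
\end{prop}

\begin{proof}
Otherwise, after passing to a subsequence, there are $\Lambda,c>0$ and unit vectors $\Phi_k\in\chi\cH$ with $\|p_k\Phi_k\|\ge c$. The functions $t\mapsto\la\Phi_k,\alpha_t(X)\Phi_k\ra$ have the Lipschitz constant $2\Lambda\|X\|$. Put
\[ b_k=\int_{-1}^1\alpha_t(p_k)\,dt,\qquad B_k=\int_{-1}^1\alpha_t(b_k)\,dt. \]
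These operators are positive and lie in the algebra of one bounded interval. Their commutators with $P$ are uniformly bounded. They therefore define operators $b$ and $B=\int_{-1}^1\alpha_t(b)\,dt$ on the space $\cK$ of Subsection~\ref{ss:far}. By the Lipschitz bound, $\Phi=[\Phi_k]\in\cK$ satisfies $b\Phi\ne0$.

A vector $\xi\in\cK$ lies in $\ker B$ if and only if $be^{itP}\xi=0$ for $|t|\le1$. As $P\ge0$, this then holds for all real $t$ (compare \cite{Bo67}). So the support projection $q$ of $B$ commutes with translations, and $q\Phi\ne0$.

For $\lambda>0$, apply Lemma~\ref{lem:avg} to the contractions $B_k(B_k+\lambda)^{-1}$. Their vacuum expectations tend to $0$. In the limit along $\cU$, which the Lipschitz bound allows us to take under the integral, we obtain
\[ \Big|\int g_L(t)\,\big\la\Phi,\alpha_t\big(B(B+\lambda)^{-1}\big)\Phi\big\ra\,dt\Big|\le CL^{-1/2}. \]
Letting $\lambda\to0$ gives $\|q\Phi\|^2\le CL^{-1/2}$ for every $L>0$, a contradiction.
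\end{proof}

\section{Unitary equivalence of tensors}\label{app:inv}

\begin{lem}\label{lem:inv}
Let $V=\bigoplus_kV_k$ and $\tilde V=\bigoplus_k\tilde V_k$ be orthogonal sums of finite dimensional Hilbert spaces. Let $T_\alpha:V^{\otimes p_\alpha}\to V$ and $\tilde T_\alpha:\tilde V^{\otimes p_\alpha}\to\tilde V$ be linear maps with $p_\alpha\ge1$, each involving only finitely many summands. Suppose that there are unitaries $F_n:V^{\otimes n}\to\tilde V^{\otimes n}$, $n\ge1$, that preserve the grading of each factor, commute with permutations, and satisfy
\[ F_n(T_\alpha\otimes1)=(\tilde T_\alpha\otimes1)F_{n+p_\alpha-1}. \]
Then there is a graded unitary $W:V\to\tilde V$ with $WT_\alpha=\tilde T_\alpha W^{\otimes p_\alpha}$ for all $\alpha$.
\end{lem}

\begin{proof}
Identify $\tilde V$ with $V$ by $F_1$. The group $\prod_k\mathrm U(V_k)$ is compact and each condition on $W$ is closed. So we may assume that there are finitely many $\alpha$, and that all maps live on a finite dimensional space $D=V_{\le M}$. After adding the projections onto the $V_k$, $k\le M$, to both lists, we have to show that the two tuples lie in the same $\mathrm U(D)$-orbit.

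The orbits of a compact linear group are separated by the invariant real polynomials. By polarization and Schur--Weyl duality, these are linear combinations of the traces
\[ \operatorname{tr}\big(\sigma\circ(S_1\otimes\dots\otimes S_r)\big). \]
Here each $S_i$ is some $T_\alpha$ or $T_\alpha^*$, the tensor product maps a space $D^{\otimes n}$ to itself, and $\sigma$ permutes the factors. The operator under the trace is a product of permutations and of maps $S_i\otimes1$ between positive tensor powers of $D$. By the hypothesis and its adjoint, $F_n$ conjugates it to the corresponding operator built from the $\tilde T_\alpha$. Hence all these traces agree.
\end{proof}

\end{document}
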